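\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dz}{\,|d\zeta|}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title[Tur\'an inequalities in area norms]{Exact asymptotics in Tur\'an--Er\H od type\\ converse Markov inequalities\\ for area norms on convex domains}
\author{Claude}
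\date{Autonomous unpublished manuscript}


\begin{abstract}
Tur\'an asked in 1939 how small the derivative of a polynomial of degree $n$ and norm $1$ can be if all its zeros lie in a given set $K$. For convex domains the answer has order $n$ in the maximum norm. Glazyrina and R\'ev\'esz obtained the lower bound $n/\log n$ in $L^q$ on the boundary, $q\ge1$. For the $L^q$ norm with respect to area they proved, with Goryacheva, the upper bound $O(n)$.

We solve the area problem asymptotically for every compact convex domain and every $0<q<\infty$. The true order is $n^{1-1/q}$. The normalized optimal constants converge, and we identify the limit in terms of the exterior conformal map. For $q\ge 1$ it lies within absolute constant factors of $w^{-1/q}d^{1/q-1}$, where $w$ is the width and $d$ the diameter. For the weights $\dist(z,\partial K)^{\beta-1}$, $\beta>0$, the order is $n^{1-\beta/q}$, and the limit changes its form at $q=\beta$. One step of the proof is the order $n$ inequality on the boundary for all exponents $q>0$, conjectured by Glazyrina and R\'ev\'esz.
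\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K\Subset\CC$ be a compact convex \emph{domain}, that is, a compact convex set with interior points. We write $\Gamma$ for its boundary, $d$ for its diameter and $w$ for its minimal width. Let $\PK$ be the set of polynomials of exact degree $n$ with all zeros in $K$. The inequalities of Markov and Bernstein bound the derivative of a polynomial from above. Tur\'an \cite{Tur} discovered that on $\PK$ there are bounds from below as well. For a finite measure $\mu$ on $K$ and $0<q<\infty$ the best constant is
\[
M_{n,q}(K,\mu):=\inf_{p\in\PK}\frac{\|p'\|_{L^q(\mu)}}{\|p\|_{L^q(\mu)}} .
\]
We omit $\mu$ when it is arc length on $\Gamma$, and $q=\infty$ refers to the maximum norm.

\begin{othm}[Tur\'an]\label{th:Turan}
For the closed unit disk $\DD$ we have $M_{n,\infty}(\DD)=n/2$. For a segment the corresponding quantity has order $\sqrt n$.
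\end{othm}

Er\H od \cite{Er} obtained order $n$ for several classes of convex domains, and Levenberg and Poletsky \cite{LP} proved a lower bound of order $\sqrt n$ for all compact convex sets. The order in the maximum norm was settled in \cite{Rev}.

\begin{othm}[Hal\'asz--R\'ev\'esz]\label{th:HR}
For every compact convex domain we have $M_{n,\infty}(K)\ge 0.0003\,wn/d^2$.
\end{othm}

Integral norms are harder, since it no longer suffices to examine a point where $|p|$ is largest. For arc length and $q\ge1$, Glazyrina and R\'ev\'esz reached order $n$ for domains of positive depth \cite{GR1} and for generalized Er\H od domains \cite{GR2}. Later they treated all convex polygons and all $q>0$ \cite{GR4}. Their general result is the following \cite{GR3}.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{th:nlogn}
For every compact convex domain, $q\ge1$ and $n\ge n_0(K)$ we have $M_{n,q}(K)\ge c_K\,n/\log n$.
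\end{othm}

\begin{conjecture}[Glazyrina--R\'ev\'esz \cite{GR1,GR3,GR4}]
For every compact convex domain and every $q>0$, the order of $M_{n,q}(K)$ is $n$.
\end{conjecture}

The problem for general measures, and in particular for the area measure $A$, was taken up in \cite{GGR}. For area the result obtained there reads as follows.

\begin{othm}[Glazyrina--Goryacheva--R\'ev\'esz]\label{th:GGR}
For every compact convex domain, $q>0$ and $n\ge2(1+1/q)(d/w)^2\log(d/w)$ we have $M_{n,q}(K,A)\le C_q\,wn/d^2$.
\end{othm}

They proved a bound of the same form for arc length, and noted that the order was $n$ in all the known cases in which the measure is not supported on a segment. We know of no earlier lower estimate of $M_{n,q}(K,A)$ for general convex domains. (Area norms of the \emph{logarithmic} derivative on the disk are the subject of Chui's conjecture, recently proved by Bezrukov \cite{Bez}. That is a different extremal problem.)

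On the disk, $z^n+1$ already shows that area behaves differently. This polynomial has norm of order $1$, while its derivative is large only within distance $O(1/n)$ of the boundary. We shall prove that such a boundary layer governs the problem on every convex domain, and we shall compute its exact contribution.

Put $\de(z):=\dist(z,\Gamma)$, and for $\beta>0$ let
\[
d\mu_\beta:=\de^{\beta-1}\,dA\quad\text{on }K,\qquad \|f\|_{q,\beta}:=\|f\|_{L^q(\mu_\beta)} .
\]
Thus $\mu_1$ is the area. Let $\Phi$ map $\Omega:=\overline{\CC}\setminus K$ conformally onto the exterior of $\DD$, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. Define
\[
I(h):=c_{q,\beta}\int_\Gamma|h|^q\,|\Phi'|^{q-\beta}\dz,\qquad c_{q,\beta}:=\int_0^\infty t^{\beta-1}e^{-qt}\,dt .
\]

\begin{theorem}\label{th:main}
Let $K$ be any compact convex domain, $0<q<\infty$ and $\beta>0$. Then
\[
M_{n,q}(K,\mu_\beta)=\big(\Lambda_{q,\beta}^{1/q}+o(1)\big)\,n^{1-\beta/q}\qquad(n\to\infty),
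\]
where $0<\Lambda_{q,\beta}<\infty$ is given by
\[
\Lambda_{q,\beta}=
\begin{cases}
\displaystyle\inf_h\frac{I(h)}{\|h\|_{q,\beta}^q}, & q>\beta,\\[3mm]
\displaystyle\inf_h\frac{I(h)+\|h'\|_{q,\beta}^q}{\|h\|_{q,\beta}^q}, & q=\beta,\\[3mm]
\displaystyle\frac{I(1)}{\mu_\beta(K)}, & q<\beta .
\end{cases}
\]
The infima are over all polynomials $h\not\equiv0$, with no restriction on their degree or zeros.
\end{theorem}

No smoothness is assumed, and the vertices may be dense in $\Gamma$. For area the order is $n^{1-1/q}$, so the order $n$ of Theorem \ref{th:GGR} is never attained for finite $q$. The constants $M_{n,q}(K,A)$ tend to infinity for $q>1$, to a positive limit for $q=1$, and to zero for $q<1$. We can also determine how the limit depends on the shape of $K$.

\begin{theorem}\label{th:geom}
For every compact convex domain and $1\le q<\infty$,
\[
\frac45\cdot\frac1d\Big(\frac dw\Big)^{1/q}\le\lim_{n\to\infty}\frac{M_{n,q}(K,A)}{n^{1-1/q}}\le 11\cdot\frac1d\Big(\frac dw\Big)^{1/q}.
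\]
For $0<q<1$ we have $2/\pi\le q\,w\,d^{q-1}\Lambda_{q,1}\le2\pi$.
\end{theorem}

The proof of Theorem \ref{th:main} needs the boundary inequality with the exponent $2q/(2+\beta)$, which can be smaller than $1$ even when $q>1$. We therefore prove the lower bound of the Conjecture for all positive exponents.

\begin{theorem}\label{th:bdry}
For every compact convex domain and $0<s<\infty$ there is $c=c(K,s)>0$ such that $\|p'\|_{L^s(\Gamma)}\ge c\,n\,\|p\|_{L^s(\Gamma)}$ for all $n\ge1$ and $p\in\PK$.
\end{theorem}

Some of the ideas below are borrowed. The tilting of the normal in Lemma \ref{l:tilt} is due to Hal\'asz \cite{Rev}, and that lemma is a variant of \cite[Lemma 4]{GR3}. Setting aside the points with short chords also follows \cite{GR3}; here we combine it with maximal functions, which removes the logarithm. The plan for Theorem \ref{th:main}, a limit problem in a Smirnov class matched by weighted Faber polynomials, is modelled on the Szeg\H o--Widom theory of extremal polynomials \cite{Wid}. Formula \eqref{Pomm} is due to Pommerenke \cite{Pom65}.

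\section{Geometrical notation and two claims on chords}

Let $B(z,r)$ denote the closed disk of center $z$ and radius $r$. We assume $B(0,\rho)\subset K$ and put $\sigma:=\rho/d\le1/2$. The letters $c,C$ denote positive constants which may depend on $K$, on the exponents and on auxiliary functions fixed in the course of an argument, but not on the degree. We write $\|f\|_s:=\|f\|_{L^s(\Gamma)}$, and $|E|$ is the length of a set $E\subset\Gamma$.

Let $\kappa$ be the \emph{curvature measure} on $\Gamma$, generated by the direction angle of the tangent. Its total mass is $2\pi$. Put $j(\ze):=\kappa(\{\ze\})/\pi$. This function is upper semicontinuous, it vanishes outside the countable set of vertices, and $\max j<1$. At the other, \emph{regular}, points there is a unique outer unit normal $\nu(\ze)$, and $\eta(\ze):=\Re(\ze\overline{\nu(\ze)})\in[\rho,d]$.

For regular $\ze$ and $0<\la<1$, convexity gives
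\begin{equation}\label{dist}
\rho(1-\la)\le\de(\la\ze)\le(1-\la)\eta(\ze),\qquad \de(\ze/\la)\ge\rho(1/\la-1),
\end{equation}
and $\de(\la\ze)/(1-\la)\to\eta(\ze)$ as $\la\to1$. In the coordinates $z=\la\ze$ we have $dA=\la\eta(\ze)\,d\la\dz$. The substitution $\la=1-t/n$ therefore yields
\begin{equation}\label{polar}
n^\beta\int_Kf\,d\mu_\beta=\int_0^n\int_\Gamma f(\la\ze)\,\la W_\la(\ze)\dz\;t^{\beta-1}dt,
\end{equation}
where $W_\la(\ze):=\eta(\ze)\big(\de(\la\ze)/(1-\la)\big)^{\beta-1}$. Note that $c\le W_\la\le C$, and that $W_\la\to\eta^\beta$ a.e.\ as $\la\to1$.

Two chords of $K$ start at a regular point $\ze$ and make the angle $\pi/4$ with the inner normal. Take the one on the side of the normal line opposite to the origin (a fixed side if the origin lies on this line). Let $\ell(\ze)>0$ be its length.

\begin{claim}\label{cl:short}
For all $r>0$ we have $|\{\ze:\ell(\ze)<r\}|\le Cr$.
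\end{claim}

\begin{proof}
The curve $\Gamma$ is a bi-Lipschitz image of a circle. So if $\ell(\ze)<r$, the endpoints of the chord are joined by an arc of $\Gamma$ of length at most $C_0r$. The chord makes the angle $\pi/4$ with the tangent line at $\ze$, hence this arc has curvature measure at least $\pi/4$. Let $\Gamma_\ze$ consist of the points within arc length $C_0r$ of $\ze$. By Fubini's theorem $\int_\Gamma\kappa(\Gamma_\ze)\dz\le4\pi C_0r$, and the claim follows from Chebyshev's inequality.
\end{proof}

By a rigid motion, possibly including a reflection, we can pass to \emph{adapted coordinates} at $\ze$. In these $\ze=0$, $K\subset\{\Im z\ge0\}$, the chord is $[0,\ell e^{3\pi i/4}]$, and the old origin is a point $o$ with $\Re o\ge0$.

\begin{claim}\label{cl:tau}
Put $\ep:=\sigma^3/12$. In adapted coordinates there is a point $\tau$ with $|\tau|\le\ell$ and $B(\tau,\sigma\ell/4)\subset K$ such that
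\[
|z-\tau|^2\ge|z|^2+\tfrac12\ep\ell|z|\qquad\text{for all }z\in K\text{ with }\Im z\le\tfrac14\ep|z| .
\]
\end{claim}

\begin{proof}
For $0<r\le d$ let $o_r:=(r/d)o$. Then $|o_r|\le r$ and $B(o_r,\sigma r)\subset K$, so $\Im o_r\ge\sigma r$. Choose $\tau:=(1-x)\ell e^{3\pi i/4}+xo_\ell$ with $\Re\tau=-\ep\ell$. Since $0\le\Re o_\ell\le\ell$, we have $1/4<x<1$. Hence $|\tau|\le\ell$, $\Im\tau\ge\sigma\ell$ and $B(\tau,\sigma\ell/4)\subset K$.

Let $z\ne0$ be as in the statement and $r:=|z|$. Then $|\Re z|\ge3r/4$ and
\begin{equation}\label{diff}
|z-\tau|^2-r^2\ge\sigma^2\ell^2+2\ep\ell\Re z-\tfrac12\ep\ell r .
\end{equation}
This suffices if $\Re z>0$. Let $\Re z<0$. The linear function $\Re+\Im$ is at most $-r/2$ at $z$, and its value at $o_r$ lies in $(0,\sqrt2r]$. It therefore vanishes at a point $(1-y)z+yo_r\in K$ with $1/4<y<1$. This point lies on the chord and has imaginary part at least $\sigma r/4$, so $\ell\ge\sigma r/4$. Consequently $\sigma^2\ell^2\ge3\ep\ell r$, and \eqref{diff} again gives the assertion.
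\end{proof}

\section{Technical preparations for comparing boundary and area norms}

Let $\Psi:=\Phi^{-1}$, so that $\Psi(u)=\gamma u+\cdots$, where $\gamma\le d/2$ is the capacity of $K$. We use standard facts from \cite{Dur,Pom92,Ran}. Both maps extend continuously to the boundaries, and a.e.\ on $\Gamma$ the derivative $\Phi'$ has a finite nonzero nontangential limit satisfying $\Phi'/\Phi=|\Phi'|\,\overline\nu$. In particular
\begin{equation}\label{radial}
\Re\big(\ze\Phi'(\ze)/\Phi(\ze)\big)=\eta(\ze)|\Phi'(\ze)|\qquad\text{a.e.}
\end{equation}
The equilibrium measure is $d\omega=|\Phi'|\dz/2\pi$. The Green function
\[
g(z):=\int\log|z-\xi|\,d\omega(\xi)-\log\gamma
\]
equals $\log|\Phi|$ in $\Omega$ and $0$ on $K$. The harmonic measure $\omega_a$ of $\intt K$ at a point $a$ is equivalent to arc length. Its density is bounded, by comparison with supporting half-planes. Finally, the Schwarz--Christoffel formula for the exterior of a convex curve states that
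\begin{equation}\label{SC}
\Psi'(u)=\gamma\exp\Big\{\frac1\pi\int_\Gamma\log\Big(1-\frac{\Phi(\xi)}u\Big)d\kappa(\xi)\Big\}\qquad(|u|>1).
\end{equation}
It gives $\Re(1+u\Psi''/\Psi')>0$, so the level curves of $g$ are convex.

\begin{lemma}\label{l:Phi}
We have $|\Psi'|\le d$, hence $|\Phi'|\ge1/d$. Moreover $\Phi'\in L^2(\Gamma)$, and for every $q>0$ there is a polynomial $V\not\equiv0$, all of whose zeros lie on $\Gamma$, such that $V\Phi'\in L^q(\Gamma)$.
\end{lemma}

\begin{proof}
As $\Psi'$ has no term in $1/u$, \eqref{SC} implies $\int\Phi\,d\kappa=0$. By Jensen's inequality,
\[
|\Psi'(u)|\le\frac\gamma{2\pi}\int|1-\Phi/u|^2d\kappa=\gamma(1+|u|^{-2})\le d .
\]

Transport $\kappa$ to the unit circle $\TT$ by $\Phi$. Fix $r>0$, and let $\kappa'$ be what remains after removing the finitely many atoms of mass at least $\pi/r$, located at the points $u_l$. Every point of $\TT$ lies in an open arc $S$ with $\kappa'(S)<\pi/r$. If $\kappa'(S)>0$, Jensen's inequality gives
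\[
\exp\Big\{-\frac r\pi\int_S\log|u-v|\,d\kappa'(v)\Big\}\le\frac1{\kappa'(S)}\int_S|u-v|^{-r\kappa'(S)/\pi}d\kappa'(v),
\]
and the right side is integrable in $u\in\TT$. The mass outside $S$ contributes a bounded factor on compact subarcs of $S$. Since all atoms are smaller than $\pi$, it follows from \eqref{SC} that $\prod_l|u-u_l|/|\Psi'(u)|$ belongs to $L^r(\TT)$.

For $r=1$ no atom is removed, so $\int_\Gamma|\Phi'|^2\dz=\int_\TT|\Psi'|^{-1}|du|<\infty$. For $r=q$ take $V(z):=\prod_l(z-\Psi(u_l))$. Then $|V(\Psi(u))|\le C\prod_l|u-u_l|$ on $\TT$ and $|d\ze|\le C|du|$, because $\Psi'$ is bounded.
\end{proof}

\begin{lemma}\label{l:Green}
For a.e.\ $\ze\in\Gamma$ and all $z\in\CC$ we have $g(z)\le3|\Phi'(\ze)|\,|z-\ze|$.
\end{lemma}

\begin{proof}
Write $z=\ze+\nu(x+iy)$ and $r:=|z-\ze|$, so that $K\subset\{x\le0\}$. Replacing $x$ by $r$ does not decrease the distance from any point of $K$. Hence $g(z)\le g(\ze+\nu(r+iy))$. In the half-plane $x>0$ the function $g$ is positive and harmonic, so it has the form
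\[
ax+\int\frac{x\,dm(v)}{x^2+(y-v)^2},\qquad a\ge0,\ m\ge0 .
\]
As $|y|\le r$, this shows that $g(\ze+\nu(r+iy))\le3g(\ze+r\nu)$. It also shows that $g(\ze+r\nu)/r$ is nonincreasing in $r$. Its limit as $r\to0$ is $|\Phi'(\ze)|$.
\end{proof}

Let $G$ be either $\intt K$ or $\Omega$. Let $N^+(G)$ be the Smirnov class, transplanted from the disk by a conformal map, and let $E^s(G)$ consist of its members with boundary values in $L^s(\Gamma)$. Define the nontangential maximal function
\[
Nf(\ze):=\sup\{|f(z)|:\ z\in G,\ |z-\ze|\le16\,\de(z)/\sigma\}.
\]
By \eqref{dist}, the points $\la\ze$ (for $G=\intt K$) and $\ze/\la$ (for $G=\Omega$) are admitted in this supremum. The following theorem holds in all chord-arc domains \cite{JK}, see also \cite{Ken}. The exterior case is reduced to a bounded domain by inversion.

\begin{othm}[Jerison--Kenig]\label{th:JK}
For $0<s<\infty$ and $f\in E^s(G)$ we have $\|Nf\|_s\le C\|f\|_s$.
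\end{othm}

For $z\in\intt K$ we have $|f(z)|\le Nf(\ze)$ on a set of length at least $\de(z)$. Consequently
\begin{equation}\label{point}
|f(z)|^s\le C\|f\|_s^s/\de(z)\qquad(f\in E^s(\intt K)).
\end{equation}

\begin{lemma}\label{l:trace}
Let $s:=2q/(2+\beta)$. For $n\ge2$ and every polynomial $P$ of degree at most $n$,
\begin{align}
\|P\|_s&\le Cn^{\beta/q}\|P\|_{q,\beta},\label{trace}\\
\int_{K\setminus\la K}|P|^q\,d\mu_\beta&\le C(1-\la)^{\beta/2}\|P\|_s^q\qquad(0\le\la<1).\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $0<t\le1$ and $\la=1-t/n$. The function $f(z):=P(\la z)/\Phi(z)^n$ belongs to $E^q(\Omega)$. By Lemma \ref{l:Green},
\[
|P(\ze)|=|f(\ze/\la)|\,e^{ng(\ze/\la)}\le Nf(\ze)\,e^{6dt|\Phi'(\ze)|} .
\]
Theorem \ref{th:JK} now gives
\[
\int_\Gamma|P|^qe^{-6qdt|\Phi'|}\dz\le C\int_\Gamma|P(\la\ze)|^q\dz .
\]
Multiply by $t^{\beta-1}$ and integrate over $(0,1)$. Using $|\Phi'|\ge1/d$ on the left and \eqref{polar} on the right, we get
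\[
\int_\Gamma|P|^q|\Phi'|^{-\beta}\dz\le Cn^\beta\|P\|_{q,\beta}^q .
\]
Since $\beta s/(q-s)=2$ and $\Phi'\in L^2(\Gamma)$, H\"older's inequality yields \eqref{trace}.

Next, \eqref{point} and Theorem \ref{th:JK} give, for $0<r<1$,
\[
\int_\Gamma|P(r\ze)|^q\dz\le\max_{rK}|P|^{q-s}\,\|NP\|_s^s\le C(1-r)^{-\beta/2}\|P\|_s^q .
\]
Integration against $(1-r)^{\beta-1}dr$ over $(\la,1)$ proves \eqref{tail}.
\end{proof}

\section{A tilted normal estimate and the proof of Theorem \ref{th:bdry}}

\begin{lemma}\label{l:tilt}
There is $c_1=c_1(K)>0$ such that for every $p\in\PK$ and every regular $\ze\in\Gamma$,
\[
|p'(\ze)|\ge c_1n|p(\ze)|\qquad\text{or}\qquad|p(\ze)|\le e^{-c_1n\ell(\ze)}Np(\ze).
\]
\end{lemma}

\begin{proof}
We may assume $p(\ze)\ne0$. Use adapted coordinates, take $\tau$ and $\ep$ from Claim \ref{cl:tau}, and put
\[
U(z):=\log\frac{\max\{|z-\tau|,\sigma\ell/8\}}{|z|}\qquad(z\in K\setminus\{0\}).
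\]
If $\Im z\le\ep|z|/4$, the claim gives $U(z)\ge\frac12\log(1+\ep\ell/(2d))\ge\ep\ell/(8d)$. For every $z$ we have $U(z)\ge-C_0\ell/|z|$ with $C_0:=2\log(16/\sigma)$. Indeed, $U(z)\ge\log(1-\ell/|z|)$ if $|z|\ge2\ell$, and $U(z)\ge\log(\sigma/16)$ otherwise. Thus, with $C_1:=4(C_0+1)/\ep$,
\begin{equation}\label{onezero}
U(z)+C_1\ell\,\frac{\Im z}{|z|^2}\ge\frac{\ep\ell}{8d}\qquad\text{for all }z\in K\setminus\{0\}.
\end{equation}

We sum \eqref{onezero} over the zeros of $p$. The terms $\Im z/|z|^2$ add up to $\Im(p'(0)/p(0))$. The terms $U(z)$ add up to the mean of $\log|p/p(0)|$ over the circle of center $\tau$ and radius $\sigma\ell/8$. Points $z$ of this circle satisfy $|z|\le2\ell$ and $\de(z)\ge\sigma\ell/8$, so $|p(z)|\le Np(\ze)$. Therefore
\[
\log\frac{Np(\ze)}{|p(\ze)|}+C_1\ell\,\Big|\frac{p'}p(\ze)\Big|\ge\frac{\ep}{8d}\,n\ell ,
\]
and one of the two terms on the left is at least half of the right side.
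\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bdry}]
Let $R$ and $L$ be large constants, to be chosen in this order, and let $n>L$. Up to a countable set, $\Gamma$ is the union of
\[
E_1:=\{|p'|\ge c_1n|p|\},\qquad E_2:=\{\ell\ge R/n\}\setminus E_1,\qquad E_3:=\{\ell<R/n\}.
\]
Clearly $\int_{E_1}|p|^s\le(c_1n)^{-s}\|p'\|_s^s$. By Lemma \ref{l:tilt} and Theorem \ref{th:JK},
\[
\int_{E_2}|p|^s\le Ce^{-c_1sR}\|p\|_s^s\le\tfrac14\|p\|_s^s
\]
if $R$ is large enough. On $E_3$ we put $\la:=1-L/n$ and use
\[
|p(\ze)|\le|p(\la\ze)|+\frac{Ld}n\,N(p')(\ze).
\]
Here $|p(\la\ze)|^s\le Cn\|p\|_s^s/L$ by \eqref{point}, while $|E_3|\le CR/n$ by Claim \ref{cl:short}. Hence
\[
\int_{E_3}|p|^s\le\frac{CR}L\|p\|_s^s+C\Big(\frac Ln\Big)^s\|p'\|_s^s ,
\]
with $C$ independent of $R$ and $L$. Choose $L$ so that $CR/L\le1/4$. Adding the three estimates proves the theorem for $n>L$. For each of the remaining $n$, the ratio $\|p'\|_s/\|p\|_s$ is positive and continuous on the compact set of monic members of $\PK$.
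\end{proof}

Combining \eqref{tail}, Theorem \ref{th:bdry} and \eqref{trace}, with $s=2q/(2+\beta)$, we already obtain a lower bound of the asserted order:
\begin{equation}\label{chain}
\|p\|_{q,\beta}\le C\|p\|_s\le\frac Cn\|p'\|_s\le Cn^{\beta/q-1}\|p'\|_{q,\beta}\qquad(p\in\PK,\ n\ge2).
\end{equation}

\section{Estimates for Faber polynomials near the boundary}

The Faber polynomial $F_m$, $m\ge1$, is the polynomial part of $\Phi^m$ at infinity. For $z\in\intt K$ it is the Cauchy integral of $\Phi^m$ over $\Gamma$. The Cauchy integral of $\overline{\Phi^m}=\Phi^{-m}$ vanishes there, so
\[
F_m(z)=\frac1\pi\int_\Gamma\Phi(\xi)^m\,d_\xi\arg(\xi-z).
\]
The measure here is positive and has mass $2\pi$. Hence $|F_m|\le2$ on $K$, and by the Bernstein--Walsh inequality and Lemma \ref{l:Green},
\begin{equation}\label{BW}
|F_m(z)|\le2\exp\big(3m|\Phi'(\ze)|\,|z-\ze|\big)\qquad(z\in\CC,\ \text{a.e. }\ze\in\Gamma).
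\end{equation}
Let $z$ tend to a point $\ze\in\Gamma$. Away from $\ze$ the measures converge to $d_\xi\arg(\xi-\ze)$, whose mass is the interior angle $\pi(1-j(\ze))$. The remaining mass concentrates at $\ze$. We obtain Pommerenke's formula
\begin{equation}\label{Pomm}
F_m(\ze)-\Phi(\ze)^m=j(\ze)\Phi(\ze)^m+\frac1\pi\int_{\Gamma\setminus\{\ze\}}\Phi(\xi)^m\,d_\xi\arg(\xi-\ze).
\end{equation}

Call $D(u)=\sum_{l=0}^La_lu^{-l}$ \emph{admissible} if $a_0\ne0$ and $D$ has no zeros in $|u|\ge1$. By the theorems of Weierstrass and Fej\'er--Riesz, every positive continuous function on $\TT$ is a uniform limit of moduli of admissible functions. For $m>L$ put $F_m^D:=\sum_la_lF_{m-l}$. Since $j$ is upper semicontinuous and $\max j<1$, we can fix continuous functions $\chi_r$ on $\Gamma$ such that
\begin{equation}\label{chi}
j<\chi_r\le\chi^*<1,\qquad\chi_r\to j\quad\text{pointwise as }r\to\infty,
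\end{equation}
where $\chi^*$ is a constant.

\begin{lemma}\label{l:Fbdry}
Let $D$ be admissible and let $\chi$ be continuous on $\Gamma$, with $j<\chi<1$. Then for all large $m$,
\[
|F_m^D-(D\circ\Phi)\Phi^m|\le\chi\,|D\circ\Phi|\qquad\text{on }\Gamma,
\]
and all zeros of $F_m^D$ lie in $\intt K$.
\end{lemma}

\begin{proof}
Every point of $\Gamma$ lies in an open arc $S$ so short that
\[
\frac{\kappa(S)}\pi\sup_S|D\circ\Phi|<\inf_S\chi|D\circ\Phi| .
\]
Let $\ze\in S$. The direction of a chord lies between the tangent directions at its ends, so
\[
\pi j(\ze)+\int_{S\setminus\{\ze\}}d_\xi\arg(\xi-\ze)\le\kappa(S).
\]
By \eqref{Pomm}, the difference in the lemma is therefore at most
\[
\frac{\kappa(S)}\pi\sup_S|D\circ\Phi|+\frac1\pi\Big|\int_{\Gamma\setminus S}(D\circ\Phi)\Phi^m\,d_\xi\arg(\xi-\ze)\Big| .
\]
The last integral is a Fourier coefficient in the variable $\arg\Phi(\xi)$, of an integrable function which depends continuously on $\ze\in S$ in $L^1$ norm. By the Riemann--Lebesgue lemma it tends to $0$, uniformly on compact subarcs of $S$. A finite covering of $\Gamma$ proves the inequality.

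The function $F_m^D/((D\circ\Phi)\Phi^m)-1$ is holomorphic in $\Omega$ and has modulus less than $1$ on $\Gamma$. By the maximum principle, $F_m^D$ has no zeros outside $\intt K$.
\end{proof}

\begin{lemma}\label{l:Fin}
For a.e.\ $\ze\in\Gamma$ the following hold.
\begin{enumerate}[(i)]
\item $\Phi(\ze)^{-m}F_m(\ze+x/m)\to\exp(x\Phi'(\ze)/\Phi(\ze))$, locally uniformly in $x\in\CC$.
\item $|F_m'(\la\ze)|\le C\min\{m|\Phi'(\ze)|,\,(1-\la)^{-1}\}$ for $0<\la<1$.
\item $|F_m(\la\ze)|\le C/(1+m(1-\la))$ for $0<\la<1$.
\end{enumerate}
The constant $C$ depends only on $K$.
\end{lemma}

\begin{proof}
(i) By \eqref{BW} the entire functions on the left are locally bounded. By Vitali's theorem it suffices to consider $x=y\nu(\ze)$ with $y>0$. For such $x$ the assertion is true with $\Phi^m$ in place of $F_m$. The difference $F_m-\Phi^m$ is holomorphic in $\Omega$. By Lemma \ref{l:Fbdry} with $D=1$, for each $r$ and all large $m$ its modulus is at most the harmonic extension of $\chi_r$ to $\Omega$. So its upper limit along the points $\ze+x/m$ is at most $\chi_r(\ze)$ in modulus. This tends to $j(\ze)=0$ as $r\to\infty$.

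(ii) Cauchy's estimate in $K$ gives $|F_m'(\la\ze)|\le2/(\rho(1-\la))$. Put $r:=1/(m|\Phi'(\ze)|)$. If $(1-\la)d\ge r$, we are done. Otherwise $|F_m|\le2e^6$ on $B(\la\ze,r)$ by \eqref{BW}, and we apply Cauchy's estimate in this disk.

(iii) Put $z:=\la\ze$, $\de:=\de(z)$ and $T:=\{|u|=1+1/m\}$. We have $F_m(z)=\frac1{2\pi i}\int_Tu^m\Psi'(u)(\Psi(u)-z)^{-1}du$. Two integrations by parts give
\[
|F_m(z)|\le\frac C{m^2}\int_T\Big(\frac{|\Psi'''|}{|\Psi-z|}+\frac{|\Psi'\Psi''|}{|\Psi-z|^2}+\frac{|\Psi'|^3}{|\Psi-z|^3}\Big)|du| .
\]
Differentiating \eqref{SC} and using $|\Psi'|\le d$, we find on $T$ that $|\Psi''|\le Cm$ and, by the Cauchy--Schwarz inequality, $|\Psi'''(u)|\le C\int|u-\Phi|^{-2}d\kappa$. Hence $\int_T|\Psi'''|\,|du|\le Cm$.

The curve $\Psi(T)$ is convex and lies at distance at least $\de$ from $z$. Its part in any disk of radius $r$ has length at most $2\pi r$. Thus $\int_T|\Psi'|\,|\Psi-z|^{-l}|du|\le C\de^{1-l}$ for $l=2,3$. Altogether $|F_m(z)|\le C((m\de)^{-1}+(m\de)^{-2})$. Combine this with $|F_m|\le2$ and \eqref{dist}.
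\end{proof}

\section{Proof of Theorem \ref{th:main}}

In Subsection \ref{ss:test} we show that the limit problem is insensitive to the class of test functions. Subsection \ref{ss:upper} constructs nearly extremal polynomials, and Subsection \ref{ss:lower} proves the matching lower bound. Throughout, $\|\cdot\|:=\|\cdot\|_{q,\beta}$ and $\Lambda:=\Lambda_{q,\beta}$.

\subsection{The class of test functions}\label{ss:test}

For $h\in N^+(\intt K)$ put $J(h):=I(h)$ if $q>\beta$, and $J(h):=I(h)+\|h'\|^q$ if $q=\beta$. If $q<\beta$, put $J(h):=I(h)$ for constant $h$ and $J(h):=\infty$ otherwise. In all three cases $\Lambda$ is the infimum of $J(h)/\|h\|^q$ over nonzero polynomials.

Let $V$ be the polynomial of Lemma \ref{l:Phi} if $q>\beta$, and let $V:=1$ otherwise. Since $|\Phi'|\ge1/d$, we have $J(V)<\infty$, so $\Lambda<\infty$.

\begin{lemma}\label{l:dense}
If $h\in N^+(\intt K)$ and $J(h)<\infty$, then there are polynomials $h_l$, divisible by $V$, with $J(h_l)\to J(h)$ and $\|h_l\|\to\|h\|<\infty$. In particular $J(h)\ge\Lambda\|h\|^q$, and in the definition of $\Lambda$ it suffices to use multiples of $V$.
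\end{lemma}

\begin{proof}
For $q<\beta$ there is nothing to prove. For $q\ge\beta$ we have $\|f\|_q^q\le CI(f)$, so $h\in E^q(\intt K)$. Also $\|f\|\le C\|f\|_q$ on this space, by Theorem \ref{th:JK}.

Let $q>\beta$, and let $\varphi$ map the open unit disk conformally onto $\intt K$. The weight $X:=|V|^q|\Phi'|^{q-\beta}$ is integrable on $\Gamma$ and is at least $c|V|^q$. Hence there is an outer function $O\in H^q$ with $|O|^q=(X\circ\varphi)|\varphi'|$ on $\TT$. The function $V\circ\varphi$ is outer, since each of its linear factors takes values in a half-plane not containing $0$. So $((h/V)\circ\varphi)\,O\in H^q$.

By Beurling's theorem \cite[Ch.~7]{Dur}, the polynomial multiples of $O$ are dense in $H^q$. A polynomial in $\varphi^{-1}$ is continuous on $K$ and holomorphic inside, so it is a uniform limit of polynomials in $z$. We thus find polynomials $f_l$ with $I(Vf_l-h)\to0$. Take $h_l:=Vf_l$.

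Let $q=\beta$. By Theorem \ref{th:JK} and dominated convergence, $h(\la\,\cdot)\to h$ in $L^q(\Gamma)$ as $\la\to1$. The same theorem gives
\[
\int_\Gamma|h'(\la r\ze)|^q\dz\le C\int_\Gamma|h'(r\ze)|^q\dz\qquad(0<r,\la<1).
\]
So the integrals of $|h'(\la\,\cdot)|^qd\mu_\beta$ over $K\setminus rK$ tend to $0$ as $r\to1$, uniformly in $\la$. It follows that $\|h'(\la\,\cdot)\|\to\|h'\|$. Finally approximate $h(\la\,\cdot)$ by polynomials, uniformly in a neighbourhood of $K$.
\end{proof}

\subsection{The upper estimate}\label{ss:upper}

Fix a nonzero polynomial $h=Vf$ with $J(h)<\infty$, where $f$ is a polynomial, and an integer $k>\beta/q$. Fix also an index $r$ in \eqref{chi}, and choose an admissible $D=D_r$ such that on $\Gamma$
\begin{equation}\label{Dchoice}
\frac{|f|}{(1-\chi_r)^{k+1}}<|D\circ\Phi|<\frac{|f|}{(1-\chi_r)^{k+1}}+\frac1r .
\end{equation}
For large $n$ put
\[
m:=\Big\lfloor\frac n{k+1}\Big\rfloor,\qquad Q_n:=F^D_{n-km}\,F_m^k,\qquad p:=V\,(f+Q_n).
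\]
The factor $F_m^k$ serves to make $Q_n$ decay quickly inside $K$.

By Lemma \ref{l:Fbdry}, $Q_n$ has degree $n$, all its zeros lie in $\intt K$, and $|Q_n|\ge(1-\chi_r)^{k+1}|D\circ\Phi|>|f|$ on $\Gamma$. For $n>\deg f$ the maximum principle gives $|f/Q_n|<1$ throughout $\Omega$. Therefore $p\in\mathcal P_{n+\deg V}(K)$.

Let $\la=1-t/n$. Parts (ii) and (iii) of Lemma \ref{l:Fin} give
\begin{equation}\label{Qbounds}
|Q_n(\la\ze)|\le\frac C{(1+t)^{k+1}},\qquad\frac{|Q_n'(\la\ze)|}n\le\frac{C\min\{|\Phi'(\ze)|,1/t\}}{(1+t)^k}.
\end{equation}
By part (i), for a.e.\ $\ze$ we have
\[
\Phi(\ze)^{-n}Q_n(\ze+x/n)\to D(\Phi(\ze))\exp(x\Phi'(\ze)/\Phi(\ze))
\]
locally uniformly in $x$. Differentiate, put $x=-t\ze$ and use \eqref{radial}. This gives
\[
|Q_n'(\la\ze)|/n\to|D\circ\Phi|\,|\Phi'|\,e^{-t\eta|\Phi'|}\qquad\text{for a.e.\ $\ze$ and all }t>0 .
\]

We apply dominated convergence in \eqref{polar}. If $q>\beta$, then $|V(\la\ze)|\le|V(\ze)|+Ct$, so by \eqref{Qbounds} the integrand for $|VQ_n'/n|^q$ is at most
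\[
C\,(|V\Phi'|^q+1)\,(1+t)^{-kq}\,t^{\beta-1}.
\]
If $q\le\beta$, then $V=1$, and with $\theta:=\min\{q,1\}$ the integrand is at most
\[
C\,|\Phi'|^\theta\,(1+t)^{-kq}\,t^{\theta-q+\beta-1}.
\]
Both majorants are integrable over $\Gamma\times(0,\infty)$. Since
\begin{equation}\label{layer}
\int_0^\infty|\Phi'|^q\,e^{-qt\eta|\Phi'|}\,\eta^\beta\,t^{\beta-1}dt=c_{q,\beta}|\Phi'|^{q-\beta},
\end{equation}
we conclude that
\[
n^{\beta-q}\|VQ_n'\|^q\to I_r:=c_{q,\beta}\int_\Gamma|V|^q|D_r\circ\Phi|^q|\Phi'|^{q-\beta}\dz .
\]

By \eqref{Qbounds}, $Q_n\to0$ boundedly in $\intt K$, so $\|p\|\to\|h\|$. For the derivative $p'=h'+V'Q_n+VQ_n'$ there are three cases.

\emph{Case I: $q>\beta$.} The first two terms are uniformly bounded, so their norm is $o(n^{1-\beta/q})$. Hence $n^{\beta-q}\|p'\|^q\to I_r$.

\emph{Case II: $q=\beta$.} Here $p'=h'+Q_n'$. On $\la_0K$, $\la_0<1$, we have $Q_n'\to0$ uniformly. On $K\setminus\la_0K$ the norm of $h'$ is arbitrarily small if $\la_0$ is close to $1$. Hence $\|p'\|^q\to\|h'\|^q+I_r$.

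\emph{Case III: $q<\beta$.} Here $h$ is constant and $p'=Q_n'$, so $n^{\beta-q}\|p'\|^q\to I_r$.

By \eqref{chi} and \eqref{Dchoice}, $|D_r\circ\Phi|\to|f|$ boundedly a.e.\ as $r\to\infty$. Thus $I_r\to I(h)$. The degrees $n+\deg V$ run through all large integers. Taking the infimum over $h$ and using Lemma \ref{l:dense}, we obtain
\begin{equation}\label{upper}
\limsup_{n\to\infty}n^{\beta-q}M_{n,q}(K,\mu_\beta)^q\le\Lambda .
\end{equation}
Together with \eqref{chain}, this also shows that $\Lambda>0$.

\subsection{The lower estimate}\label{ss:lower}

Let $p_n\in\PK$ be given along a sequence of degrees, with
\begin{equation}\label{norm}
\|p_n\|=1,\qquad n^{\beta-q}\|p_n'\|^q\to\Lambda'<\infty .
\end{equation}
In view of \eqref{upper}, it remains to prove that $\Lambda'\ge\Lambda$.

\subsubsection{The limit inside $K$}\label{sss:in}
By \eqref{chain} we have $\|p_n\|_s\le C$, where $s=2q/(2+\beta)$. By \eqref{point}, after passing to a subsequence, $p_n$ converges locally uniformly in $\intt K$ to a function $h\in E^s(\intt K)$. By \eqref{tail} no mass escapes to the boundary, so $\|h\|=1$.

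\subsubsection{The limit outside $K$}\label{sss:out}
We show that
\begin{equation}\label{logder}
\frac{p_n'}{np_n}\to\frac{\Phi'}\Phi\qquad\text{locally uniformly in }\CC\setminus K .
\end{equation}
Put $m_n:=\max_K|p_n|$. For each $\la<1$ the polynomials $p_n$ are uniformly bounded on $\la K$. The Bernstein--Walsh inequality for $p_n(\la\,\cdot)$ then gives $\limsup\frac1n\log m_n\le\max_\Gamma g(\ze/\la)$. Letting $\la\to1$, we get $\limsup\frac1n\log m_n\le0$.

Let $f_n:=\frac1n\log(m_n/|p_n|)$, which is nonnegative on $\Gamma$, and choose $a\in\intt K$ with $h(a)\ne0$. By subharmonicity,
\[
0\le\int f_n\,d\omega_a\le\frac1n\log\frac{m_n}{|p_n(a)|},
\]
and the right side has upper limit at most $0$. So $f_n\to0$ in measure on $\Gamma$. If $z_1,\dots,z_n$ are the zeros of $p_n$, then $f_n(\ze)\le\frac1n\sum_l\log(d/|\ze-z_l|)$ on $\Gamma$. As $\Phi'\in L^2(\Gamma)$, the Cauchy--Schwarz inequality shows that these majorants are bounded in $L^2(\omega)$. Hence $\int f_n\,d\omega\to0$.

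The function $g+f_n$ is harmonic in $\Omega$, and it is nonnegative by the Bernstein--Walsh inequality. Its value at $\infty$ is $\int f_n\,d\omega$, because $\int\log|\ze-z_l|\,d\omega(\ze)=\log\gamma$ for all $l$. By Harnack's inequality it tends to $0$ locally uniformly. Differentiation gives \eqref{logder}.

We need a boundary form of \eqref{logder}, and for this we use the following fact.
\begin{quote}
(W) If a bounded sequence in $E^2(\Omega)$ converges pointwise in $\Omega$, then its boundary values converge weakly in $L^2(\Gamma)$ to those of the limit.
\end{quote}
This holds because $f\mapsto(f\circ\Psi)\sqrt{\Psi'}$ is an isometry of $E^2(\Omega)$ onto the space $H^2$ of the exterior disk. Note also that the norm of $f$ in $E^2(\Omega)$ is at most a constant times that of $f\circ\Psi$ in $H^2$, since $\Psi'$ is bounded.

For $z\notin K$ there is a unimodular $e$ with $\Re(e/(z-\xi))>0$ for all $\xi\in K$, including $\xi=0$. So $zp_n'(z)/(np_n(z))$ is a quotient of two numbers with positive real parts. Its principal logarithm is therefore holomorphic in $\Omega$, vanishes at $\infty$, and has imaginary part in $(-\pi,\pi)$. These logarithms form a bounded sequence in $E^2(\Omega)$. From \eqref{logder} and (W) we obtain
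\begin{equation}\label{weak1}
\log\Big|\frac{p_n'}{np_n}\Big|\to\log|\Phi'|\qquad\text{weakly in }L^2(\Gamma).
\end{equation}

\subsubsection{One curve of the boundary layer}
Fix $t>0$, and put $\la=\la_n:=1-t/n$ and
\[
Y_n(t):=\int_\Gamma|p_n'(\la\ze)/n|^q\,W_\la(\ze)\dz .
\]
The central estimate is
\begin{equation}\label{key}
\liminf_{n\to\infty}Y_n(t)\ge\int_\Gamma|h|^q\,|\Phi'|^q\,e^{-qt\eta|\Phi'|}\,\eta^\beta\dz .
\end{equation}
To prove it, we may pass to a subsequence along which $Y_n(t)$ converges to its lower limit $Y$, and we may assume $Y<\infty$. Fix $\ep>0$ and define continuous functions on $\Gamma$ by
\[
b_n(\ze):=\log\max\{|p_n'(\la\ze)/n|,\ep\}.
\]
They are bounded below, and $\int_\Gamma e^{qb_n}\dz\le C$. So they are bounded in $L^4(\Gamma)$, hence in $L^2(\omega)$. Along a further subsequence $b_n\to b$ weakly in $L^2(\omega)$, and therefore also in $L^2(\Gamma)$.

Let $B_n$ and $B$ be holomorphic in $\Omega$ and real at $\infty$, with real parts equal to the Poisson integrals of $b_n$ and $b$. The functions $B_n\circ\Psi$ are bounded in $H^2$, and $B_n\to B$ locally uniformly. By Theorem \ref{th:JK}, the functions $B_n(z/\la_n)$ are bounded in $E^2(\Omega)$, and they too converge pointwise to $B$. By (W),
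\begin{equation}\label{weak2}
\Re B_n(\ze/\la_n)\to b(\ze)\qquad\text{weakly in }L^2(\Gamma).
\end{equation}
Moreover, \eqref{radial}, Lemma \ref{l:Green} and dominated convergence give
\begin{equation}\label{weak3}
n\,g(\ze/\la_n)\to t\,\eta(\ze)|\Phi'(\ze)|\qquad\text{in }L^2(\Gamma).
\end{equation}

The function $\log|p_n'(\la z)/n|-ng(z)$ is subharmonic in $\Omega$, and it is at most $b_n$ on $\Gamma$. Hence it is at most $\Re B_n$ in $\Omega$. Taking $z=\ze/\la$, we find that a.e.\ on $\Gamma$
\[
\log|p_n(\ze)|\le\Re B_n(\ze/\la)+ng(\ze/\la)-\log\Big|\frac{p_n'(\ze)}{np_n(\ze)}\Big| .
\]
Integrate this against $\omega_a$, $a\in\intt K$. The integral of the left side is at least $\log|p_n(a)|$. On the right we can use \eqref{weak1}, \eqref{weak2} and \eqref{weak3}, because $\omega_a$ has a bounded density. Thus
\[
\log|h(a)|\le\int_\Gamma\big(b+t\eta|\Phi'|-\log|\Phi'|\big)\,d\omega_a\qquad(a\in\intt K).
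\]
Passing to nontangential limits, we get
\begin{equation}\label{bh}
e^{b}\ge|h|\,|\Phi'|\,e^{-t\eta|\Phi'|}\qquad\text{a.e.\ on }\Gamma .
\end{equation}

For a constant $T$ let $\phi:=\min\{b,T\}$, a bounded function. By convexity, $e^{qb_n}\ge e^{q\phi}(1+q(b_n-\phi))$. Multiply by $W_\la$, which tends to $\eta^\beta$ boundedly a.e., and integrate. Since $b_n\to b$ weakly and $b\ge\phi$, we obtain
\[
Y+C\ep^q\ge\liminf_{n\to\infty}\int_\Gamma e^{qb_n}W_\la\dz\ge\int_\Gamma e^{q\phi}\eta^\beta\dz .
\]
Let $T\to\infty$, apply \eqref{bh}, and then let $\ep\to0$. This proves \eqref{key}.

\subsubsection{Integration across the layer}
For $0<\la_0<1$, formula \eqref{polar} gives
\[
n^{\beta-q}\|p_n'\|^q=n^{\beta-q}\int_{\la_0K}|p_n'|^qd\mu_\beta+\int_0^{n(1-\la_0)}\Big(1-\frac tn\Big)Y_n(t)\,t^{\beta-1}dt .
\]
By Fatou's lemma, \eqref{key} and \eqref{layer}, the lower limit of the second term is at least $I(h)$. The integral in the first term tends to $\int_{\la_0K}|h'|^qd\mu_\beta$.

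If $q>\beta$, we discard the first term. If $q=\beta$, we keep it and let $\la_0\to1$. If $q<\beta$, it stays bounded only if $h$ is constant. In every case $\Lambda'\ge J(h)$. By Lemma \ref{l:dense}, $J(h)\ge\Lambda\|h\|^q=\Lambda$. Theorem \ref{th:main} is proved. \qed

\section{Proof of Theorem \ref{th:geom}}

Now $\beta=1$ and $c_{q,1}=1/q$. We use the elementary inequalities $wd/2\le A(K)\le wd$ and $2d\le|\Gamma|\le\pi d$, and the identity $\int_\Gamma|\Phi'|\dz=2\pi$.

If $q<1$, then $q\Lambda_{q,1}=A(K)^{-1}\int_\Gamma|\Phi'|^{q-1}\dz$. The integral is at most $\pi d^{2-q}$, since $|\Phi'|\ge1/d$. By Jensen's inequality it is at least $|\Gamma|(2\pi/|\Gamma|)^{q-1}\ge(2/\pi)d^{2-q}$. This gives the assertion.

For $q\ge1$ we need the following form of the classical gradient bound for the torsion function.

\begin{claim}\label{cl:torsion}
If $v$ is the Poisson integral in $\intt K$ of a function $v_0\ge0$ on $\Gamma$, then $\int_Kv\,dA\le\frac w2\int_\Gamma v_0\dz$.
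\end{claim}

\begin{proof}
This is an inequality between two measures on $\Gamma$, so we may assume that $v_0$ is continuous. Let $K'\subset\intt K$ be a smooth convex domain, and let $\Delta T=-1$ in $K'$, with $T=0$ on $\partial K'$. Comparison with a strip of width $w$ gives $T\le w^2/8$.

Let $y$ denote the distance from a supporting line of $K'$. By the maximum principle, $T\le y(w-y)/2$ in $K'\cap\{y\le w/2\}$. Hence $|\nabla T|\le w/2$ on $\partial K'$. Green's formula yields $\int_{K'}v\,dA\le\frac w2\int_{\partial K'}v\dz$. Now let $K'$ increase to $K$.
\end{proof}

For a polynomial $h$, the function $|h|^q$ is subharmonic, so the claim gives
\[
\int_K|h|^q\,dA\le\frac w2\int_\Gamma|h|^q\dz\le\frac w2\,d^{q-1}\,qI(h).
\]
Thus $q\Lambda_{q,1}\ge2d^{1-q}/w$.

For the other direction let $v$ be the Poisson integral of $\log(d|\Phi'|)\ge0$. Let $h$ be an outer function with $|h|^q=e^{-(q-1)v}$; for $q=1$ this is a constant. Then $qJ(h)=d^{1-q}|\Gamma|\le\pi d^{2-q}$. By the claim and the inequality $\log x\le x/e$, the mean of $v$ over $K$ is at most
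\[
\frac2{wd}\cdot\frac w2\cdot\frac{2\pi d}e=\frac{2\pi}e<\log11 .
\]
By Jensen's inequality $\int_K|h|^q\,dA\ge11^{1-q}wd/2$. Lemma \ref{l:dense} now gives $q\Lambda_{q,1}\le2\pi\,11^{q-1}d^{1-q}/w$.

It remains to take $q$-th roots, noting that $(2/q)^{1/q}\ge e^{-1/(2e)}>4/5$ and $2\pi/q<11$. \qed

\section{Concluding remarks}

The proof also describes the polynomials that come within a constant factor of the optimum.

\begin{corollary}
If $p_n\in\PK$ and $\|p_n'\|_{q,\beta}=O(n^{1-\beta/q})\|p_n\|_{q,\beta}$, then the normalized zero counting measures of $p_n$ converge weakly to the equilibrium measure of $K$.
\end{corollary}

\begin{proof}
Every subsequence has a further subsequence satisfying \eqref{norm} after normalization. By \ref{sss:in} and Hurwitz's theorem, any weak limit of the counting measures along it is supported on $\Gamma$. By \ref{sss:out} this limit has the same Cauchy transform outside $K$ as $\omega$, hence the same moments. Real parts of polynomials are dense in $C(\Gamma)$, so the limit is $\omega$.
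\end{proof}

On the disk the integral means of $h$ increase with the radius, so constants are extremal in Theorem \ref{th:main}. Hence $M_{n,q}(\DD,A)\sim(2/q)^{1/q}n^{1-1/q}$ for all $q>0$.

For $q=2$ this can be checked directly. If $p=\sum a_lz^l\in\mathcal P_n(\DD)$, then Tur\'an's inequality $\Re(zp'/p)\ge n/2$ on $\TT$ gives $\sum l|a_l|^2\ge\frac n2\sum|a_l|^2$. Also $1/(l+1)\le1-l/(n+1)$ for $0\le l\le n$. It follows that
\[
M_{n,2}(\DD,A)^2=\inf_p\frac{\sum l|a_l|^2}{\sum|a_l|^2/(l+1)}=\frac{n(n+1)}{n+2},
\]
with equality for $z^n+1$.

Finally, the limit in Theorem \ref{th:geom} grows as the domain becomes thinner, whereas the bound of Theorem \ref{th:GGR} decreases. The convergence in Theorem \ref{th:main} is therefore not uniform in $K$. It would be interesting to have estimates of $M_{n,q}(K,A)$ that are sharp simultaneously in $n$, $w$ and $d$. We have not tracked the dependence on $K$ in Theorem \ref{th:bdry} either, so the refined Conjecture 2 of \cite{GR3} is not addressed here.

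\end{document}
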